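# ESTIMATORS OF DIFFUSIONS OBSERVED AT DEPENDENT AND ENDOGENOUS TIMES: EXPANSIONS TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

We study moment estimators of an ergodic diffusion, in any dimension, observed at stopping times. The sampling intervals may be serially dependent, may depend on the state, and may be ended by a move of the process itself. We prove that the bias and the asymptotic variance have complete asymptotic expansions in the square root of the scale of the intervals, and we give a recursion for every coefficient. This extends a theorem of Aït-Sahalia and Mykland, which gives the first terms for a scalar diffusion with independent intervals. The Euler scheme and sampling in tick time serve as examples.

**1. Introduction.** Diffusion models are fitted to prices recorded at discrete times, and in transaction data those times are far from arbitrary. Short durations cluster, their length varies with the state of the market, and a new record is often caused by a price move. The effect of such sampling on an estimator is hard to read from its asymptotic distribution, which involves the unknown law of the sampled process.

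Consider the model

$$dX_t=\mu(X_t;\theta)\,dt+\sigma(X_t;\gamma)\,dW_t,\tag{1}$$

observed on $[0,T]$ at intervals of order $\varepsilon$. Let $\hat\beta$ be a moment estimator of $\beta=(\theta,\gamma)$, or of one of its two blocks, with $\sqrt T(\hat\beta-\bar\beta)\Rightarrow N(0,\Omega)$ as $T\to\infty$. Aït-Sahalia and Mykland (2004), henceforth AM, proposed to expand $\bar\beta$ and $\Omega$ in $\varepsilon$. Their Theorem 1 gives the first two or three terms of $\Omega$ for a scalar diffusion whose sampling intervals are i.i.d. and independent of the process. It takes as a hypothesis the orders in $\varepsilon$ of the matrices that make up $\Omega$. Dependent intervals are mentioned in their Section 5.3 as an extension, but are not treated.

We prove that, in any dimension and for a general class of Markov sampling rules,

$$\bar\beta\sim\beta^*+\sum_{j\ge1}\varepsilon^{j/2}b_j,\qquad \Omega\sim\sum_{j\ge -q}\varepsilon^{j/2}\Omega_j\tag{2}$$

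to all orders (Theorem 1). Only integer powers occur when the rule is symmetric. This includes every rule in our class that fixes the length of an interval at its start. For other rules, half-integer powers do occur. Theorem 2 gives the leading terms, says exactly when the diffusion parameters have variance $O(\varepsilon)$, and derives the block form of $\Omega$ found by AM from conditions on the moment function.

Earlier work covers special sampling schemes or leading terms. Aït-Sahalia and Mykland (2003, 2008) treat likelihood and Hansen–Scheinkman estimators under independent sampling. For equidistant data, Jacobsen (2001) finds the leading terms of the variance, Sørensen (2024) gives conditions for rate optimality and efficiency, and Nguyen (2026) computes the leading bias of multivariate approximate likelihoods of any fixed order. Duffie and Glynn (2004) prove asymptotic normality under state-dependent arrival rates, and Londoño (2003) does so under exit-time sampling. On a fixed horizon, Fukasawa (2010) and Li, Mykland, Renault, Zhang and Zheng (2014) show how the skewness of endogenously sampled increments affects realized volatility. We know of no earlier result of the form (2) for state-dependent or endogenous sampling.

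Our recursion adapts the perturbed test functions of Papanicolaou, Stroock and Varadhan (1977). Talay and Tubaro (1990) and Mattingly, Stuart and Tretyakov (2010) use related arguments to expand stationary averages of numerical schemes. The additional difficulty here is the long-run variance of the remainder. The sampled chain need not share the stationary law of $X$, it may be periodic or confined to a lattice, and its mixing cannot be read from that of $X$. Lemma 1 supplies the required uniform bound.

Section 2 describes the data and the estimators, and Section 3 contains the general results. Section 4 applies them. Section 5 examines the role of the assumptions. The proofs are in Section 6, and Section 7 concludes.

## 2. The process, the sampling and the estimators.

2.1. *The process.* The state space $\mathcal S\subset\mathbb R^m$ is open and convex. The parameter $\beta$ ranges over a closed ball $\mathcal B\subset\mathbb R^d$. All expectations, the generator $A$ and the matrix $a=\sigma\sigma^\top$ refer to the true value $\beta_0$. The constants $C,c,k>0$ may change from line to line, but never depend on $\varepsilon$ or on the state.

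Put $\langle x\rangle=1+|x|+1/\operatorname{dist}(x,\partial\mathcal S)$, the last term being zero if $\mathcal S=\mathbb R^m$. This function is convex. A function of $x$ is of *class $\mathcal C$* if it is smooth and it and each of its derivatives is $O(\langle x\rangle^k)$ for some $k$.

ASSUMPTION 1. The coefficients $\mu,\sigma$ are of class $\mathcal C$, and $a(x)\ge c\langle x\rangle^{-k}\mathrm{Id}$. For each $p\geq1$ there is $\Phi_p\in\mathcal C$ with
$$\Phi_p\ge\langle x\rangle^p,\qquad A\Phi_p\le C_p-\langle x\rangle^p.$$

On $\mathbb R^m$, multiples of powers of $1+|x|^2$ serve as $\Phi_p$ whenever $x^\top\mu(x)/(1+\|\sigma(x)\|^2)\to-\infty$. We write $\pi$ for the stationary law and $\pi(g)=\int g\,d\pi$. The process need not be started from $\pi$.

2.2. *The sampling.* The observation times are $0=\tau_0<\tau_1<\cdots$. Set $Y_n=X_{\tau_n}$, $\Delta_n=\tau_n-\tau_{n-1}$ and $N_T=\max\{n:\tau_n\le T\}$.

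The memory of the sampling rule is carried by marks $\xi_n$, which need not be observed. They take values in a standard Borel space with a measurable weight $w\ge1$. Put $Z_n=(Y_n,\xi_n)$, and $V(z)=\langle y\rangle+w(\xi)$ for $z=(y,\xi)$.

Let $\eta=\sqrt\varepsilon$. An interval of length $\Delta$ that leads from $z=(y,\xi)$ to $z_1=(y_1,\xi_1)$ is described by

$$s=\Delta/\varepsilon,\qquad u=(y_1-y)/\eta,\qquad r=\sqrt s,\qquad v=u/r.$$

Its *record* is $\omega=(y,\xi,v,r,\xi_1)$, and $\omega_n$ is the record of the $n$th interval. Put $\mathcal V(\omega)=V(z)+V(z_1)+|v|+r$.

A measurable function of $(\omega,\beta)$ is of class $\mathcal C$ if it is smooth in $(y,v,r,\beta)$, and it and each derivative is bounded by a constant times a power of $V(z)+w(\xi_1)+|v|+r$. A family $f=f_\eta(\omega,\beta)$ is *regular* if there are $f_j\in\mathcal C$ such that, for every $J\ge0$ and some $C,k$ depending on $J$,

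$$\Big|f_\eta-\sum_{j<J}\eta^jf_j\Big|\le C\eta^J\,\mathcal V^k,\tag{3}$$

and the same holds for each derivative in $\beta$. We write $O(\eta^J)$ for such a remainder. For functions of $(z,\beta)$ the weight is $V(z)$, and for functions of $\beta$ it is 1.

We call $f$ *admissible* if $\eta^qf$ is regular for some integer $q$. It is *even* if its coefficient of $\eta^j$ is multiplied by $(-1)^j$ when $v$ is replaced by $-v$. Sums and products of regular families are regular. By Taylor's formula and convexity, $\psi(z_1)=\psi(y+\eta rv,\xi_1)$ is regular and even for every $\psi\in\mathcal C$.

ASSUMPTION 2. The following hold for all small $\varepsilon$.

1. *Markov stopping times*: The $\tau_n$ are stopping times of a filtration for which $W$ is a Brownian motion, and $\xi_n$ is known at time $\tau_n$. Given the path, times and marks up to $\tau_n$, the joint law of $\Delta_{n+1}$, $\xi_{n+1}$ and the path over the next interval depends only on $Z_n$. The scheme can be started at any $z$, with expectation $E_z$.
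2. *One-step expansion*: For every $f\in\mathcal C$, the function $E_zf=E_zf(\omega_1)$ is regular. We denote its constant term by $E^0_zf$. Also, $E_zs\ge cV(z)^{-k}$.
3. *Stable marks*: For each $p\ge1$, $E_zw(\xi_1)^p\le\alpha_pw(\xi)^p+C_p$ with $\alpha_p<1$. Under $E_z^0$ the new mark has law
$$K_y(\xi,d\xi_1)=\kappa(y,\xi,\xi_1)\,Q(\xi,d\xi_1),$$
where $\kappa\in\mathcal C$ and the kernel $Q$ satisfies $Qw^p\le Cw^k$ for each $p$. There is a probability $\nu$ such that, for each $R$, there are $L$ and $c$ with $L^{-1}\sum_{l=1}^LK_y^l(\xi,\cdot)\ge c\nu$ for all $y$ and all $\xi$ with $w(\xi)\le R$.

Part 3 is void if there are no marks. The scheme is *symmetric* if $E_zf$ contains only even powers of $\eta$ whenever $f$ is even. Let $P$ denote the transition kernel of $Z_n$.

ASSUMPTION 3. The chain starts in an absorbing set $\mathcal E_\varepsilon$. For each $R$ there are $L$ and $c$ with the following property for small $\varepsilon$. If $z,z'\in\mathcal E_\varepsilon$ satisfy $V(z),V(z')\le R$ and $|y-y'|\le R\eta$, then the laws $L^{-1}\sum_{l=1}^LP^l(z,\cdot)$ and $L^{-1}\sum_{l=1}^LP^l(z',\cdot)$ have a common part of mass at least $c$.

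Both assumptions concern only a bounded number of steps. They hold in the following cases.

PROPOSITION 1 (Three families of schemes). *Under Assumption 1, Assumptions 2 and 3 hold for each of the following.*

(P) Predictable sampling. *At time $\tau_n$, the mark $\xi_{n+1}$ is drawn from a kernel $K_{Y_n}(\xi_n,\cdot)$ satisfying Assumption 2.3, independently of the later increments of $W$. Then $\Delta_{n+1}=\varepsilon\varrho(Y_n,\xi_{n+1})^2$, where $0<\varrho\in\mathcal C$ and $\int\varrho(y,\xi_1)^2K_y(\xi,d\xi_1)\ge cV(z)^{-k}$. This scheme is symmetric.*

(H) Hazard sampling. *After $\tau_n$, the next observation arrives at rate $\varepsilon^{-1}\lambda(X_t,(X_t-Y_n)/\eta)$. Here $\lambda(x,u)$ is smooth and bounded away from $0$ and $\infty$, and its derivatives have polynomial growth in $\langle x\rangle+|u|$. This scheme is symmetric if $\lambda$ is even in $u$.*

(T) Tick time. *Here $\mathcal S=\mathbb R$, $Y_0\in\eta\mathbb Z$, and $\tau_{n+1}$ is the exit time from $(Y_n-i_-\eta,\,Y_n+i_+\eta)$, for coprime positive integers $i_\pm$. This scheme is symmetric if $i_-=i_+$.*

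Family (P) contains i.i.d. intervals with all moments, periodic schedules, and intervals whose logarithm is a stable Gaussian autoregression. Taking $\xi_n=\Delta_n/\varepsilon$ gives intervals drawn conditionally on $(Y_{n-1},\Delta_{n-1})$, the extension mentioned by AM. Family (H) contains sampling at a state-dependent Poisson rate.

2.3. *The estimators and their distribution.* Let $h(y_1,y_0,\delta,\beta,\varepsilon)$ be a vector of at least $d$ moment functions, admissible when regarded as a function of the record. The estimator locally minimizes a positive definite quadratic form in

$$m_T(\beta)=\frac\varepsilon T\sum_{n\le N_T}h(Y_n,Y_{n-1},\Delta_n,\beta,\varepsilon).$$

If $\dim h=d$, it solves $m_T(\beta)=0$.

Functions of the form $\tilde h+H/\delta$, as used by AM, are regular and even under two conditions. First, $\tilde h$ and $H$ are smooth, with all derivatives of polynomial growth in $\langle y_1\rangle+\langle y_0\rangle+\delta$. Second, $H$ and $\partial_{y_1}H$ vanish at $y_1=y_0$, $\delta=0$ for all $(\beta,\varepsilon)$. Indeed, for each component,

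$$\frac H\delta=\int_0^1\Big\{\partial_\delta H(y_1,y_0,t\delta)+(1-t)\,v^\top\partial^2_{y_1}H\big(y_0+t(y_1-y_0),y_0,0\big)\,v\Big\}dt .$$

LEMMA 1 (Limit theorem with uniform bounds). *Let Assumptions 1–3 hold and let $\varepsilon$ be small. For every measurable $f$ with $|f|\le\mathcal V^p$ there are constants $\Lambda(f)$ and $\Sigma(f)$ such that, as $T\to\infty$,*

$$\frac\varepsilon T\sum_{n\le N_T}f(\omega_n)\to\Lambda(f)\ \text{a.s.},\qquad \sqrt{\frac\varepsilon T}\Big(\sum_{n\le N_T}f(\omega_n)-\frac T\varepsilon\Lambda(f)\Big)\Rightarrow N(0,\Sigma(f)).$$

*The map $\Lambda$ is linear and $\Sigma$ is a nonnegative quadratic form. Moreover:*

1. $|\Lambda(f)|\le C_p$ *and* $|\Sigma(f)|\le C_p/\varepsilon$.
2. *Adding $bs+\psi(z_1)-\psi(z)$ to $f$, with $b$ constant and $|\psi|\le CV^k$, adds $b$ to $\Lambda(f)$ and leaves $\Sigma(f)$ unchanged.*
3. *If $E_zf\equiv0$, then $\Lambda(f)=0$ and $\Sigma(f)=\Lambda(ff^\top)$.*

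## 3. Expansions of the bias and the variance: general results.

3.1. *Two Poisson equations.* The marks mix in a bounded number of steps, whereas the diffusion needs about $1/\varepsilon$ steps. Each time scale has its own Poisson equation. Let $\nu_y$ be the invariant law of $K_y$, and for $f\in\mathcal C$ put

$$\bar f(y)=\int E^0_{(y,\xi)}f\;\nu_y(d\xi).$$

Thus $\varepsilon\bar s(y)$ is, to first order, the mean duration near $y$.

LEMMA 2 (Solvability). *Let Assumptions 1 and 2 hold.*

1. *For $g(y)\in\mathcal C$ there is a unique $\phi\in\mathcal C$ with $A\phi=\pi(g)-g$ and $\pi(\phi)=0$.*
2. *The law $\nu_y$ exists and is unique. For $g(z)\in\mathcal C$ we have $\bar g\in\mathcal C$, and there is a unique $Gg\in\mathcal C$ with $(\mathrm{Id}-K_y)Gg=g-\bar g$ and $\overline{Gg}=0$. Also, $1/\bar s\in\mathcal C$.*

3.2. *The recursion.* Let $\eta f$ and $E_zf$ be regular. Every admissible family has this property after multiplication by a power of $\varepsilon$. We modify $f$ step by step until it is nearly a martingale difference.

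Start from $\zeta^0=f$. Given $\zeta^j$ with $E_z\zeta^j=\eta^jg_j(z)+O(\eta^{j+1})$, define $\lambda_j$, $\phi_j$ and $\chi_j$ by

$$\lambda_j=\pi(\bar g_j/\bar s),\qquad A\phi_j=\lambda_j-\bar g_j/\bar s,\qquad \chi_j=G\big(g_j-(\bar g_j/\bar s)\,E_z^0s\big),\tag{4}$$

and set

$$\zeta^{j+1}=\zeta^j+\eta^j\Big\{\frac{\phi_j(y_1)-\phi_j(y)}{\varepsilon}+\chi_j(z_1)-\chi_j(z)-\lambda_js\Big\}.\tag{5}$$

LEMMA 3 (Expansions of $\Lambda$ and $\Sigma$). *Under Assumptions 1 and 2, the recursion can be continued indefinitely: $\eta\zeta^J$ and $\eta^{-J}E_z\zeta^J$ are regular for every $J$. If Assumption 3 also holds, then*

$$\Lambda(f)=\sum_{j<J}\eta^j\lambda_j+O(\eta^J),\qquad \Sigma(f)=\Lambda\big(\zeta^J\zeta^{J\top}\big)+O(\eta^{J-2}).\tag{6}$$

*Hence $\Lambda(f)$ is regular, and $\Sigma(f)\sim\sum_{j\ge-2}\eta^j\Sigma_j$. The $\Sigma_j$ are found by applying the recursion again, to $\varepsilon\zeta^J\zeta^{J\top}$. If the scheme is symmetric and $f$ is even, all terms of odd index vanish.*

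In particular, for regular $f$ the constant term of $\Lambda(f)$ is $\Lambda_0(f)=\pi(\bar f_0/\bar s)$.

3.3. *The main theorem.* Write $M_\varepsilon(\beta)=\Lambda(h(\beta))$. A dot denotes differentiation in the parameter.

THEOREM 1 (Complete expansions). *Let Assumptions 1–3 hold and let $h$ be admissible.*

1. *Let $\dim h=d$. Suppose that, with the components of $h$ scaled by suitable powers of $\varepsilon$, $M_\varepsilon$ converges pointwise on $\mathcal B$ to a function $M_0$. Suppose that $M_0$ has an interior zero $\beta^*$ at which $D_0=\dot M_0(\beta^*)$ is nonsingular. Then, for small $\varepsilon$, $M_\varepsilon$ has exactly one zero $\bar\beta$ in a fixed neighborhood of $\beta^*$, and for every $J$,*
$$\bar\beta=\beta^*+\sum_{1\le j<J}\varepsilon^{j/2}b_j+O(\varepsilon^{J/2}).$$

2. *Let $\bar\beta$ be this zero, or any regular family of zeros of $M_\varepsilon$ with an interior limit, such as $\beta_0$ when $h$ is unbiased. Put $D=\dot M_\varepsilon(\bar\beta)$ and $S=\Sigma(h(\bar\beta))$. Assume $\det(D^\top D)\ge\varepsilon^k$ for small $\varepsilon$, which is automatic in part 1. If $\dim h>d$, assume also that $\det S\ge\varepsilon^k$ and that the weight matrix converges in probability to $S^{-1}$. Then, for each small $\varepsilon$, there is a sequence of estimators with $\sqrt T(\hat\beta-\bar\beta)\Rightarrow N(0,\Omega)$, where*
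$$\Omega=\varepsilon D^{-1}SD^{-\top}\quad(\dim h=d),\qquad \Omega=\varepsilon(D^\top S^{-1}D)^{-1}\quad(\dim h>d).$$
*There is an integer $q$ such that, for every $J$,*
$$\Omega=\sum_{-q\le j<J}\varepsilon^{j/2}\Omega_j+O(\varepsilon^{J/2}).$$

3. *If the scheme is symmetric and $h$ is even, the zero in part 1 has an expansion in integer powers of $\varepsilon$. So does $\Omega$, whenever $\bar\beta$ does.*

*Each coefficient is obtained from finitely many steps of (4)–(5) and operations on power series.*

3.4. *The leading terms.* Take $\dim h=d$ and $h=(h^\theta/\varepsilon,\,h^\gamma)$, where either block may be absent. The function $h^\theta(y_1,y_0,\delta,\beta,\varepsilon)$ is smooth, has derivatives of polynomial growth, and vanishes at $(y,y,0,\beta,0)$. The family $h^\gamma$ is regular, with constant term $h_0^\gamma$. With the derivatives of $h^\theta$ evaluated at $(y,y,0,\beta,0)$, and $A$ acting on $y_1$, put

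$$g=\begin{pmatrix}\partial_\delta h^\theta+Ah^\theta+\partial_\varepsilon h^\theta/\bar s\\[2pt] \overline{h_0^\gamma}/\bar s\end{pmatrix},\qquad B=\begin{pmatrix}\partial_{y_1}h^\theta\\ 0\end{pmatrix}.$$

THEOREM 2 (Form of $\Omega$). *Under Assumptions 1–3, $M_\varepsilon\to M_0=\pi(g)$. Let $\beta^*$ be an interior zero of $M_0$ with $D_0$ nonsingular. Evaluate all functions at $\beta^*$, let $A\phi=-g$, and put $\Gamma=D_0^{-1}(B+\nabla\phi)$.*

1. $\Omega=\pi(\Gamma a\Gamma^\top)+O(\sqrt\varepsilon)$.
2. *$\Omega_{\gamma\gamma}=O(\varepsilon)$ if and only if the $\gamma$-rows of $\Gamma$ vanish identically. When the block $D_0^{\gamma\theta}$ is zero, this holds if and only if $\overline{h_0^\gamma}\equiv0$.*
3. *Suppose that $D_0^{\gamma\theta}=0$, $\overline{h_0^\gamma}\equiv0$, the scheme is symmetric and $h^\gamma$ is even. Then*
$$\Omega=\begin{pmatrix}\pi(\Gamma a\Gamma^\top)_{\theta\theta}+O(\varepsilon)&O(\varepsilon)\\ O(\varepsilon)&\varepsilon\,\Lambda_0(ee^\top)+O(\varepsilon^2)\end{pmatrix},$$
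*where*
$$e=(D_0^{\gamma\gamma})^{-1}\{h_0^\gamma+\chi(y,\xi_1)-\chi(y,\xi)\},\qquad\chi=G(E_z^0h_0^\gamma).$$

Part 3 is the block form in AM's Theorem 1. When the drift is estimated alone and $h^\theta$ does not involve $\varepsilon$, neither $\beta^*$ nor the limiting variance depends on the sampling scheme.

## 4. Application to specific estimators.

4.1. *The Euler scheme.* Let $X$, $\theta$ and $\gamma$ be scalar, with $\mu$, $\sigma$ and $1/\sigma$ of class $\mathcal C$ jointly in $(x,\beta)$. With the coefficients evaluated at $y_0$, the Euler scores are

$$h^\theta=\frac{\dot\mu}{\sigma^2}(y_1-y_0-\mu\delta),\qquad h^\gamma=\frac{\dot\sigma}{\sigma}\Big\{\frac{(y_1-y_0-\mu\delta)^2}{\sigma^2\delta}-1\Big\}.$$

Suppose first that $\gamma$ is known and that $I=\pi(\dot\mu^2/\sigma^2)>0$. Then $g$ vanishes at $\theta_0$ and $D_0=-I$. So $\Omega\to1/I$ under every scheme. To find the bias, note that at $\theta_0$,

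$$E_zh^\theta=\frac{\dot\mu(y)}{\sigma^2(y)}\,E_z\int_0^\Delta\{\mu(X_t)-\mu(y)\}\,dt.\tag{7}$$

Dynkin's formula for $(x-y)^3$ gives $3\sigma^2(y)E_z\int_0^\Delta(X_t-y)\,dt=\eta^3E_z^0u^3+O(\eta^4)$. Since $\overline{u^2}=\sigma^2\bar s$, we obtain

$$\bar\theta-\theta_0=\frac{\sqrt\varepsilon}{3I}\;\pi\Big(\frac{\dot\mu\,\partial_x\mu}{\sigma^2}\cdot\frac{\overline{u^3}}{\overline{u^2}}\Big)+O(\varepsilon).\tag{8}$$

In tick time, $\overline{u^3}/\overline{u^2}=i_+-i_-$. For the mean of an Ornstein–Uhlenbeck process, the bias is therefore $-(i_+-i_-)\sqrt\varepsilon/3+O(\varepsilon)$. So the half-integer powers in (2) cannot be omitted.

Under (P), the integral in (7) has mean $\frac12\varepsilon^2A\mu\,E_z^0s^2+O(\varepsilon^3)$. Hence

$$\bar\theta-\theta_0=\frac\varepsilon{2I}\;\pi\Big(\frac{\dot\mu\,A\mu}{\sigma^2}\cdot\frac{\overline{s^2}}{\bar s}\Big)+O(\varepsilon^2).$$

For i.i.d. intervals and constant $\sigma$, an integration by parts turns this into AM's formula (42).

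Now estimate both parameters, with $\dot\sigma\not\equiv0$. Under (P), or under (H) with $\lambda$ free of $u$, the limiting $v$ is $N(0,\sigma^2)$ and independent of $(r,\xi_1)$. Theorem 2.3 then applies with $\chi=0$, and gives

$$\Omega_{\gamma\gamma}=\varepsilon\Big\{\pi\Big(\frac{2\dot\sigma^2}{\sigma^2\bar s}\Big)\Big\}^{-1}+O(\varepsilon^2).$$

In symmetric tick time the conclusion is different. For constant $\sigma$, the limit $\beta^*$ of the estimator of $\sigma^2$ is $\sigma_0^2E[1/\tau^*]$, where $\tau^*$ is the Brownian exit time from $(-1,1)$. The factor is $\int_0^\infty dt/\cosh\sqrt{2t}\approx1.83$. Reciprocal passage times of this kind underlie the estimators of Andersen, Dobrev and Schaumburg (2008).

4.2. *The effect of serial dependence.* Consider (P) with $K_y$ and $\varrho$ free of $y$, and with $\sigma$ constant. An estimator of $\sigma^2$ that ignores the individual durations uses $h^\gamma=(y_1-y_0)^2/\varepsilon-\bar s\sigma^2$. Here $D_0=-1$ and $\chi=\sigma_0^2\,G(E^0_zs)$. Theorem 2.3 gives

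$$\Omega=\varepsilon\sigma_0^4\,\frac{2\overline{s^2}+\varsigma^2}{\bar s}+O(\varepsilon^2),$$

where $\varsigma^2=\lim n^{-1}\operatorname{Var}(s_1+\dots+s_n)$.

Durations that alternate between $\varepsilon$ and $3\varepsilon$ give the leading term $5\sigma_0^4\varepsilon$. Independent, equally likely choices between the same two values give $5.5\sigma_0^4\varepsilon$. The two schemes have the same empirical moments of every order. Thus one cannot in general pass to dependent intervals by replacing their moments with long-run averages.

## 5. The role of the assumptions.

5.1. *Moments and convergence.* Take the Ornstein–Uhlenbeck process $dX_t=-\theta X_t\,dt+\sigma\,dW_t$, with i.i.d. intervals distributed as $\varepsilon\Delta_0$, and let $h=y_0^2-\sigma^2/(2\theta)$. The autocorrelation of $Y_n^2$ at lag $j$ is $\varphi^j$, where $\varphi=Ee^{-2\theta_0\varepsilon\Delta_0}$. Therefore

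$$\Omega=2\theta_0^2\,\varepsilon E[\Delta_0]\,\frac{1+\varphi}{1-\varphi}.$$

If $\Omega$ is a polynomial in $\varepsilon$ up to $O(\varepsilon^J)$, then the Laplace transform $\varphi$ is a polynomial up to $O(\varepsilon^{J+1})$. This forces $E\Delta_0^{J+1}<\infty$. All moments are thus necessary for Theorem 1.3.

Likewise, convergence of the series for $\Omega$ would imply convergence of the moment series of $\varphi$, which fails for lognormal $\Delta_0$. The expansions (2) are in general only asymptotic.

5.2. *Schemes without irreducibility.* Assumption 3 cannot simply be deleted from Theorem 1. Start symmetric tick sampling from a $Y_0$ with a density, so that $Y_n$ modulo $\eta$ is conserved. The regular function $h=\beta-e^{-1/\eta}\cos(2\pi y_0/\eta)$ then yields an estimator with a random limit. Nevertheless, the coefficients keep their meaning over long finite horizons.

PROPOSITION 2. *Suppose only Assumptions 1 and 2. Let $f$, $\lambda_j$ and $\Sigma_j$ be as in Section 3.2, and fix $z$ and $J$. Put $T=\varepsilon^{-K}$ and*
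$$U=\sum_{n\le N_T+1}\Big\{f(\omega_n)-s_n\sum_{j<J'}\eta^j\lambda_j\Big\}.$$
*If $K$, and then $J'$, are large enough, then*
$$\frac\varepsilon T\,E_z[UU^\top]=\sum_{-2\le j<J}\eta^j\Sigma_j+O(\eta^J).$$

## 6. Proofs.

6.1. *Moment bounds.* A stopping index means a stopping time of the observation sequence, possibly with independent randomization.

LEMMA 4. *Under Assumptions 1 and 2, the following hold for every $p$ and small $\varepsilon$.*

1. $E_z\mathcal V^p+E_z\sup_{t\le\Delta_1}(\langle X_t\rangle+|X_t-y|/\eta)^p\le CV(z)^k$.
2. *For $\phi(y)\in\mathcal C$, the function $\varepsilon^{-1}E_z[\phi(Y_1)-\phi(y)]$ is regular, with constant term $A\phi(y)\,E_z^0s$.*
3. *For every stopping index $n^*$,*
$$\varepsilon E_z\sum_{n\le n^*}\mathcal V(\omega_n)^p\le C\{V(z)^k+E_z\tau_{n^*}\}.$$
4. *$E_z\tau_{N_t+1}\le C\{t+V(z)^k\}$. There is $R_0$ such that the first index $n^*$ with $V(Z_{n^*})\le R_0$ satisfies $E_z\tau_{n^*}\le CV(z)^k$.*

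PROOF. 1. Assumption 2.2, applied to even powers of $|v|$, $r$ and $w(\xi_1)$, bounds their moments by powers of $V$. Itô's formula and localization give

$$E_z\Phi_q(Y_1)+E_z\int_0^{\Delta_1}\langle X_t\rangle^q\,dt\le\Phi_q(y)+C_qE_z\Delta_1.\tag{9}$$

The martingale part of $\Phi_p(X_t)$ has bracket at most $C\int\langle X_t\rangle^qdt$ for some $q$. So (9) and the Burkholder–Davis–Gundy (BDG) inequality bound $E_z\sup\Phi_p(X_t)$. A second application of BDG, to (1), bounds the moments of $\sup|X_t-y|/\eta$. It follows in particular that $E_z$ maps regular families to regular families.

2. The function $E_z[\phi(Y_1)-\phi(y)]$ is regular. By Dynkin's formula, it differs from $A\phi(y)E_z\Delta_1$ by $E_z\int_0^{\Delta_1}\{A\phi(X_t)-A\phi(y)\}dt$. This is $O(\eta^3)$ by part 1.

3. We may assume that $n^*$ is bounded. Let $\tau'$ be the exit time of $X$ from the ball of radius $1/(2\langle y\rangle)$ about $y$. On this ball $\langle x\rangle$ is comparable to $\langle y\rangle$. Dynkin's formula for $|x-y|^2$ gives $P_z(\tau'\le t)\le Ct\langle y\rangle^{k_1}$.

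The lower bound on $E_zs$ and the Paley–Zygmund inequality give $P_z(s\ge cV^{-k_2})\ge cV^{-k_2}$. Taking $t$ to be a small multiple of $\varepsilon V^{-k_1-k_2}$, we find $E_z[\Delta_1\wedge\tau']\ge c\varepsilon V^{-k_0}$ for some $k_0\geq1$.

Write $\Upsilon=V(z)^k+E_z\tau_{n^*}$ and $w_n=w(\xi_n)$. Summing (9) over the intervals and using $V\le2\langle y\rangle w$ yields, for every $q\geq0$,

$$\varepsilon E_z\sum_{n<n^*}\langle Y_n\rangle^qw_n^{-k_0}\le C\Upsilon.\tag{10}$$

Summing the drift inequality for the marks yields

$$E_z\sum_{n<n^*}w_n^p\le C\{w(\xi)^p+E_zn^*\}.\tag{11}$$

Now use $1\le bw^{k_0}+b^{-1}w^{-k_0}$ with a small constant $b$. By (10) and (11), $\varepsilon E_zn^*\le C\Upsilon$. Since $\langle y\rangle^p\le w^{k_0}+\langle y\rangle^{2p}w^{-k_0}$, the same two bounds give $\varepsilon E_z\sum_{n<n^*}V(Z_n)^p\le C\Upsilon$ for every $p$. Part 1 converts this into the claim.

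4. For $n^*=\min(N_t+1,j)$ we have $\tau_{n^*}\le t+1+\sum_{n\le n^*}\Delta_n^2$. By part 3, the last sum has mean at most $C\varepsilon\Upsilon$. For small $\varepsilon$ we can absorb the term $C\varepsilon E_z\tau_{n^*}$, and then let $j\to\infty$.

For the second claim, truncate $n^*$ at $j$ and choose $p$ with $E_zs\le CV^p$. Put $x=\varepsilon E_z\sum_{n<n^*}V(Z_n)^p$, so that $E_z\tau_{n^*}\le Cx$. Part 3 with exponent $p+1$ gives $R_0x\le C\{V(z)^k+x\}$, with $C$ independent of $R_0$. Take $R_0\ge2C$. □

We also use two standard properties of elliptic diffusions with smooth coefficients. The transition density $p_t(x,x')$ is continuous and positive. For $x$ in a compact set, small $t$ and $|x-x'|\le R\sqrt t$, it satisfies the local form of Aronson's (1967) lower bound,

$$p_t(x,x')\ge c_Rt^{-m/2}.\tag{12}$$

6.2. *Proof of Lemma 1.* We cut the observations into blocks whose endpoints mix uniformly in $\varepsilon$. Let $\mathcal K=\{z\in\mathcal E_\varepsilon:V(z)\le R_0\}$. For each block, draw independently $t$ uniform on $[1,2]$ and $l$ uniform on $\{1,\dots,L\}$, where $L$ is chosen below. The block has three stages:

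1. Run to the first observation after elapsed time $t$.
2. Take $l$ further observations.
3. Continue, if necessary, until the chain is in $\mathcal K$.

Let $\mathcal R$ be the transition kernel of the block endpoints.

*Overlap.* Call an interval bad if its new mark has $w>R$, or if the path moves more than $R\eta$ away from its terminal value. By Markov's inequality and Lemma 4.1, $E_z[\Delta_1\mathbf 1_{\rm bad}]\le C\varepsilon V(z)^k/R$. Since $t$ is uniform, the probability that the interval containing $t$ is bad is at most

$$E_z\sum_{n\le N_2+1}\Delta_n\mathbf 1\{n\text{ is bad}\}\le C/R,\qquad z\in\mathcal K,$$

by Lemma 4.3 and 4.4.

For all $z\in\mathcal K$, the law of $X_t$ dominates $c_1$ times the uniform law on a fixed closed ball in $\mathcal S$. Here $c_1>0$ does not depend on $\varepsilon$. Choose $R$ so that $C/R\le c_1/4$.

Two copies started in $\mathcal K$ can be coupled so that their values of $X_t$ coincide in that ball with probability at least $c_1$. With probability at least $c_1/2$, they then end the first stage within $2R\eta$ of each other, with $V$ bounded by a constant. Assumption 3 provides an $L$ for which the second stage makes them coincide with probability at least $c$. The third stage preserves coincidence. Hence

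$$\mathcal R(z,\cdot)\text{ and }\mathcal R(z',\cdot)\text{ have a common part of mass at least }c_2,\qquad z,z'\in\mathcal K,\tag{13}$$

with $c_2>0$ independent of $\varepsilon$.

*Size of a block.* By Lemma 4, the sum of $\mathcal V(\omega_n)^p$ over a block started at $z$ has mean at most $CV(z)^k/\varepsilon$. After any observation $n$ in the block, the remaining sum likewise has conditional mean at most $CV(Z_n)^k/\varepsilon$. Expanding the square and conditioning on the earlier index gives

$$E_z\Big(\sum_{\rm block}\mathcal V(\omega_n)^p\Big)^2\le \frac{C}{\varepsilon}\,E_z\sum_{\rm block}\mathcal V(\omega_n)^{k}\le\frac C{\varepsilon^2},\qquad z\in\mathcal K.\tag{14}$$

*Limits.* By (13), $\mathcal R$ has a unique invariant law and converges to it in total variation at rate $(1-c_2)^j$. The chain reaches $\mathcal K$, and its blocks can then be coupled in finite time with the stationary ergodic block sequence. So we may work with the latter, and write $E$ for its expectation.

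Let $\Theta\ge1$ be the duration of a block. Define

$$\Lambda(f)=\frac{\varepsilon\,E\sum_{\rm block}f}{E\Theta},\qquad F=\sum_{\rm block}\{f-\Lambda(f)s\}.$$

Then $EF=0$. By (13) and (14), the function $\Psi=\sum_{j\ge0}\mathcal R^j(E_\cdot F)$ is bounded by $C/\varepsilon$ on $\mathcal K$. The variables

$$\tilde F=F+\Psi(\text{end of block})-\Psi(\text{start of block})$$

are stationary ergodic martingale differences. Put $\Sigma(f)=\varepsilon E[\tilde F\tilde F^\top]/E\Theta$.

The number of blocks completed by time $T$ is asymptotic to $T/E\Theta$. By (14), the incomplete block contributes $o(\sqrt T)$ almost surely. The ergodic theorem, and the functional central limit theorem for martingales with a random change of time, now give the two limits.

Property 1 follows from (14) and $\Theta\ge1$. For property 2, note that $\Lambda(s)=1$, and that both $s$ and $\psi(z_1)-\psi(z)$ have $\tilde F=0$. If $E_zf\equiv0$, optional stopping gives $\Lambda(f)=0$, $\Psi=0$ and $E[FF^\top]=E\sum_{\rm block}ff^\top$. This is property 3. □

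6.3. *Proof of Lemma 2.* 1. We use Theorem 3.2 of Glynn and Meyn (1996). Suppose that an irreducible Markov process satisfies $AF\le-f+b\mathbf 1_{\mathcal K'}$, with $F\geq0$ finite, $f\ge1$ and $\mathcal K'$ petite. The theorem states that the process is positive Harris recurrent with $\pi(f)<\infty$. It also states that Poisson's equation for any $|g|\le f$ has a solution bounded by $c_0(F+1)$, with $c_0$ independent of $g$.

Compact sets are petite here, so we may take $F=2\Phi_p$ and $f=\langle x\rangle^p$. The solution satisfies

$$\phi(x)=E_x\phi(X_1)+E_x\int_0^1\{g(X_t)-\pi(g)\}\,dt.$$

It is continuous, by the strong Feller property and the moment bounds. By optional stopping, it solves the Dirichlet problem for $A\phi=\pi(g)-g$ in every small ball, so it is smooth.

Interior Schauder estimates bound each derivative of $\phi$ at $x$ by a power of $\langle x\rangle$. To apply them, make the linear change of variables that turns $a(x)$ into the identity, and work on a ball of radius $c\langle x\rangle^{-k}$ with $k$ large.

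If $\phi\in\mathcal C$ and $A\phi=0$, then $0=\pi(A\phi^2)=\pi(|\sigma^\top\nabla\phi|^2)$. This gives uniqueness. The solution map is linear and the bounds are uniform, so smoothness in $\beta$ is preserved.

2. We use Harris' theorem in the form of Hairer and Mattingly (2011). Suppose that a kernel satisfies $KF\le\alpha F+C$ with $\alpha<1$, and is minorized on $\{F\le R\}$ for some $R>2C/(1-\alpha)$. Then it has a unique invariant law and converges to it geometrically in the $(1+F)$-weighted supremum norm. The rate depends only on these constants.

The kernel $\tilde K_y=L^{-1}\sum_{l=1}^LK_y^l$ satisfies the drift inequality for $F=w^p$ with constants independent of $L$ and $y$. We may therefore choose $R$, and then $L$, so that the theorem applies uniformly in $y$. Since $K_y$ commutes with $\tilde K_y$, the invariant law $\nu_y$ of $\tilde K_y$ is invariant for $K_y$. The operator

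$$G_y=\Big(L^{-1}\sum_{l=1}^L\sum_{i=0}^{l-1}K_y^i\Big)\sum_{n\ge0}(\tilde K_y^n-\nu_y)$$

gives the unique centered solution of polynomial growth in $w$. It is bounded in each $w^p$-weighted norm, uniformly in $y$.

Subtracting the Poisson equations at $y$ and $y'$ gives

$$\nu_{y'}-\nu_y=\nu_{y'}(K_{y'}-K_y)G_y,\qquad G_{y'}-G_y=G_{y'}(K_{y'}-K_y)G_y-(\nu_{y'}-\nu_y)G_y .$$

Since $\kappa\in\mathcal C$, each $y$-derivative of $K_y$ maps one weighted space into another, with norm at most $C\langle y\rangle^k$. By induction on the order, the two identities show that the same is true of $\nu_y$ and $G_y$. Hence $\bar g$ and $Gg$ belong to $\mathcal C$.

Finally, $\nu_y(w)\le C$ and Jensen's inequality give $\bar s\ge c\langle y\rangle^{-k}$. So $1/\bar s\in\mathcal C$. □

6.4. *Proof of Lemma 3.* Suppose that $\eta\zeta^j$ and $\eta^{-j}E_z\zeta^j$ are regular. Lemma 2 shows that (4) defines functions in $\mathcal C$, and then $\eta\zeta^{j+1}$ is regular. By Lemma 4.2, $\eta^{-j}E_z\zeta^{j+1}$ is regular, with constant term

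$$g_j+(A\phi_j-\lambda_j)E_z^0s+(K_y-\mathrm{Id})\chi_j .$$

The sum of the first two terms is $g_j-(\bar g_j/\bar s)E_z^0s$, which has $\nu_y$-mean zero. It is therefore cancelled by the third term. This completes the induction.

Put $\rho=E_z\zeta^J=O(\eta^J)$. By Lemma 1,

$$\Lambda(f)-\sum_{j<J}\eta^j\lambda_j=\Lambda(\zeta^J)=\Lambda(\rho)=O(\eta^J).$$

The same holds for derivatives in $\beta$, which commute with $\Lambda$.

Next, $\Sigma(f)=\Sigma(\zeta^J)$ by Lemma 1.2. By Lemma 1.3 and 1.1,

$$\Sigma(\zeta^J-\rho)=\Lambda(\zeta^J\zeta^{J\top})+O(\eta^{J-1})=O(\eta^{-2}),\qquad\Sigma(\rho)=O(\eta^{2J-2}).$$

The Cauchy–Schwarz inequality for $\Sigma$ gives the second formula in (6). The first formula then applies to the regular family $\varepsilon\zeta^J\zeta^{J\top}$. Since $\zeta^{J+1}-\zeta^J=O(\eta^{J-1})$, each resulting coefficient is independent of $J$ for large $J$.

In the symmetric case, suppose that $\zeta^j$ is even. If $j$ is odd, then $g_j=0$ and $\zeta^{j+1}=\zeta^j$. If $j$ is even, (5) adds an even family. So every $\zeta^j$ is even, as is $\varepsilon\zeta^J\zeta^{J\top}$, and the coefficients of odd index vanish. □

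6.5. *Proof of Theorem 1.* By Lemma 3, $M_\varepsilon$ is admissible. In part 1, pointwise convergence forces its coefficients of negative index to vanish. So $M_\varepsilon$ is regular and converges to $M_0$ with all derivatives.

On a small ball about $\beta^*$, the map $\beta\mapsto\beta-D_0^{-1}M_\varepsilon(\beta)$ is then a contraction of the ball into itself for small $\varepsilon$. This gives the unique zero $\bar\beta$, and also the bound $|\beta-\bar\beta|\le C|M_\varepsilon(\beta)|$ on that ball.

Apply the implicit function theorem to the truncated expansion $\sum_{j<J}\eta^jM_j(\beta)$. Its zero $\beta^J$ is a smooth function of $\eta$, and $M_\varepsilon(\beta^J)=O(\eta^J)$. Hence $\bar\beta=\beta^J+O(\eta^J)$, which proves part 1.

For part 2, fix $\varepsilon$. The derivatives of $h$ in $\beta$ are bounded by constants times powers of $\mathcal V$. Lemma 1 therefore shows that $m_T$ and $\dot m_T$ converge uniformly on $\mathcal B$ to $M_\varepsilon$ and $\dot M_\varepsilon$. It also gives $\sqrt T\,m_T(\bar\beta)\Rightarrow N(0,\varepsilon S)$.

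Since $D$ has full column rank, $\bar\beta$ is an isolated zero of $M_\varepsilon$. So a consistent sequence of local minimizers exists. Linearizing its first-order condition, as in Hansen (1982), gives the normal limit and the formulas for $\Omega$.

Because $\bar\beta$ is regular, Taylor's formula in $\beta$ shows that $h(\bar\beta)$ and $\dot h(\bar\beta)$ are admissible. By Lemma 3, $D$ and $S$ have complete expansions in $\eta$, with finitely many negative powers. Each determinant that must be inverted is bounded below by a power of $\eta$, so its expansion has a nonzero coefficient. Cramer's rule gives the expansion of $\Omega$.

In part 3, the truncated expansion of $M_\varepsilon$ is a polynomial in $\varepsilon$, so $\beta^J$ is smooth in $\varepsilon$. All the later operations preserve evenness. □

6.6. *Proof of Theorem 2.* Lemma 4.2, applied to linear and quadratic functions, gives

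$$\eta^{-1}E_zu=\mu\,E_z^0s+O(\eta),\qquad E_z^0uu^\top=a\,E_z^0s.\tag{15}$$

By Taylor's formula, $h=\eta^{-1}Bu+O(1)$. By (15), $E_zh$ is regular, and the $\theta$-block of its constant term is $(\partial_\delta h^\theta+Ah^\theta)E_z^0s+\partial_\varepsilon h^\theta$. Lemma 3 then gives $M_0=\pi(g)$.

Apply the recursion to $h(\bar\beta)$, where $\bar\beta=\beta^*+O(\eta)$. We get $\lambda_0=0$ and $\phi_0=\phi$. Hence, for large $J$,

$$D^{-1}\zeta^J=\eta^{-1}\Gamma u+O(1),\qquad \Omega=\varepsilon\Lambda\big(D^{-1}\zeta^J(D^{-1}\zeta^J)^\top\big)+O(\eta^J).\tag{16}$$

Together with (15), this proves part 1.

If the $\gamma$-rows of $\Gamma$ vanish, (16) gives $\Omega_{\gamma\gamma}=O(\varepsilon)$. Otherwise $\Omega_{\gamma\gamma}$ has a nonzero limit, since $a$ is positive definite and $\pi$ has full support. When $D_0^{\gamma\theta}=0$, those rows equal $(D_0^{\gamma\gamma})^{-1}\nabla\phi^\gamma$. They vanish exactly when $g^\gamma\equiv0$. This proves part 2.

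In part 3 we have $\phi_0^\gamma=0$, $\chi_0^\gamma=\chi$ and, by parity, $\phi_1=0$. So the $\gamma$-block of $\zeta^J$ is $h_0^\gamma+\chi(y,\xi_1)-\chi(y,\xi)+O(\eta)$. Also by parity, $D=D_0+O(\varepsilon)$, so the $(\gamma,\theta)$-block of $D^{-1}$ is $O(\varepsilon)$. The $\gamma$-block of $D^{-1}\zeta^J$ is therefore $e+O(\eta)$. Substitute this in (16), and use the absence of odd powers in $\Omega$. □

6.7. *Proof of Proposition 1.* Assumption 2.1 holds by construction. Assumption 2.3 is part of the definition of (P), and is void for (H) and (T).

Put $U_t=(X_{\varepsilon t}-y)/\eta$ and $\tilde W_t=W_{\varepsilon t}/\eta$. Iterating Itô's formula gives, for all $J$ and $p$,

$$\frac{U_t}{\sqrt t}=\sum_{1\le|\alpha|\le J}\eta^{|\alpha|-1}c_\alpha(y)\frac{I_\alpha(t)}{\sqrt t}+O_{L^p}\big(\eta^J(\langle y\rangle+t)^k\big).\tag{17}$$

Here $c_\alpha\in\mathcal C$, and $I_\alpha$ is an iterated integral against $d\tilde W$ and $dt$. Its weight $|\alpha|$ counts each $d\tilde W$ once and each $dt$ twice.

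The remainder consists of iterated integrals of weight $J+1$ or $J+2$, whose integrands are functions of $X$ of class $\mathcal C$. It is bounded by BDG and the inequality $E_y\langle X_t\rangle^p\le\Phi_p(y)+C_pt$. The substitution $(\eta,\tilde W)\to(-\eta,-\tilde W)$ changes the sign of every term of the sum in (17). This will give the symmetry claims for (P) and (H).

*Scheme (P).* Condition on $\xi_1$, and take $t=\varrho(y,\xi_1)^2$ in (17). By scaling, the variables $I_\alpha(t)/\sqrt t$ have the joint law of $\varrho^{|\alpha|-1}I_\alpha(1)$. Expand $f$ in $v$, take expectations, and integrate against $\kappa\,dQ$. The coefficients are in $\mathcal C$ and the remainder satisfies (3). This proves Assumption 2.2.

For Assumption 3, fix $R$ and take $L$, $c$ and $\nu$ from Assumption 2.3. Choose a set $\Xi_0$ of marks with $\nu(\Xi_0)\ge1/2$ on which $\varrho$ is bounded away from $0$ and $\infty$, uniformly for $\langle y\rangle\le2R$.

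Let $b>0$ be small. If $R'$ is large, the first $L$ positions stay within $R'\eta$ of $y$ with probability at least $1-b$. Since $\kappa\in\mathcal C$, the law of $\xi_l$ for $l\le L$ is within $O(\eta)$ of $K^l_y(\xi,\cdot)$ in total variation. So the measure

$$\nu^z=L^{-1}\sum_{l=1}^LP_z\big(\xi_l\in\cdot\cap\Xi_0,\ |Y_{l-1}-y|\le R'\eta\big)$$

dominates $c\nu|_{\Xi_0}$, up to a part of mass $b+O(\eta)$. The same is true of $\nu^{z'}$. These two measures therefore have a common part of mass at least $c/4$ when $b$ and $\eta$ are small.

On the events that define $\nu^z$ and $\nu^{z'}$, condition on the past and on $\xi_l$. By (12), $Y_l$ then has density at least $c'\eta^{-m}$ on the ball of radius $\eta$ about $y$, for either starting point. This gives the required overlap.

*Scheme (H).* With $\ell_t=\lambda(y+\eta U_t,U_t)$,

$$E_zf=\int_0^\infty E\Big[f\big(y,U_s/\sqrt s,\sqrt s\big)\,\ell_s\exp\Big(-\int_0^s\ell_t\,dt\Big)\Big]ds .$$

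Expand $f$ and $\ell_t$ by (17), and expand the exponential about its value at $\eta=0$. The integral in the exponent is at least $cs$, both at $\eta$ and at $0$. So every coefficient, each of its derivatives in $y$, and the remainder carry a factor $e^{-cs}$ times a polynomial bound. Integration in $s$ gives regularity.

The upper bound on $\lambda$ gives $E_zs\ge c$. Both bounds together show that $P(z,\cdot)$ has density at least $c\int_1^2p_{\varepsilon s}(y,\cdot)\,ds$. Assumption 3 follows from (12), with $L=1$.

*Scheme (T).* Put $b=\mu/\sigma^2$, and let $\tau^*$ be the exit time of $\tilde W$ from $(-i_-,i_+)$. This time has an exponential moment and all negative moments. A time change, Girsanov's theorem and Itô's formula give

$$E_zf=E\Big[f\big(y,\tilde W_{\tau^*}/\sqrt{s_\eta},\sqrt{s_\eta}\big)\exp\Big\{\int_y^{y+\eta\tilde W_{\tau^*}}b(x)\,dx-\frac{\eta^2}2\int_0^{\tau^*}(b^2+\partial_xb)(y+\eta\tilde W_t)\,dt\Big\}\Big],$$

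where $s_\eta=\int_0^{\tau^*}\sigma^{-2}(y+\eta\tilde W_t)\,dt$. The integrand is smooth in $(y,\eta)$, and its Taylor coefficients at $\eta=0$ have expectations in $\mathcal C$. When $i_-=i_+$, the substitution $(\eta,\tilde W)\to(-\eta,-\tilde W)$ gives symmetry.

Choose $k_0$ large and $c_0$ small. If $\eta\langle y\rangle^{k_0}\le c_0$, the exponential has a bounded second moment, uniformly over smaller values of $\eta$. Taylor's formula then gives (3).

If $\eta\langle y\rangle^{k_0}>c_0$, then $1\le C\eta^J\langle y\rangle^{Jk_0}$. So it suffices to bound the positive and negative moments of $s$ by powers of $\langle y\rangle$.

In this region $|y|$ is large, so $A\Phi_1\le-1$ between the barriers. The mean exit time from any point between them is thus at most $C\langle y\rangle^k$. Kac's moment formula gives $E_z\Delta_1^p\le C\langle y\rangle^{kp}$, and $\varepsilon^{-1}\le C\langle y\rangle^{2k_0}$. This bounds the positive moments.

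For every $y$ and $p$, BDG gives $P_z(s\le t)\le C\langle y\rangle^kt^p$ for $t\le1$. This bounds the negative moments, and also gives $E_zs\ge c\langle y\rangle^{-k}$.

Finally, take $\mathcal E_\varepsilon=\eta\mathbb Z$. On compact sets, both possible steps have probability bounded below. Since $i_-$ and $i_+$ are coprime, the point $y$ can be reached in a bounded positive number of steps from every lattice point within $R\eta$ of it, including itself. This is Assumption 3. □

6.8. *Proof of Proposition 2.* Let $n^*=N_T+1$, $\rho=E_z\zeta^{J'}$ and $\psi=\sum_{j<J'}\eta^j(\phi_j/\varepsilon+\chi_j)$. By (5),

$$U=\sum_{n\le n^*}(\zeta^{J'}-\rho)(\omega_n)+\sum_{n<n^*}\rho(Z_n)+\psi(Z_0)-\psi(Z_{n^*}).\tag{18}$$

Lemma 4 and the argument for (14) show that $\sum_{n\le n^*}\mathcal V(\omega_n)^p$ has $L^2$ norm $O(T/\varepsilon)$. The second sum in (18) therefore has $L^2$ norm $O(\eta^{J'-2}T)$. Bounding a fourth power by a sum of fourth powers, the boundary terms have $L^2$ norm $O(\varepsilon^{-1}(T/\varepsilon)^{1/4})$. After multiplication by $\sqrt{\varepsilon/T}$, both are $O(\eta^{J+1})$ if $K$, and then $J'$, are large.

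The first sum is a stopped martingale. Its second moment is $E_z\sum_{n\le n^*}F(\omega_n)$, where $F=(\zeta^{J'}-\rho)(\zeta^{J'}-\rho)^\top$. Apply (18) to the regular family $\varepsilon F$, and take expectations. We have $E_z\tau_{n^*}=T+O(\sqrt T)$, because $E_z\Delta_{n^*}\le(E_z\sum_{n\le n^*}\Delta_n^2)^{1/2}$. It follows that

$$\frac\varepsilon T\,E_z\sum_{n\le n^*}F(\omega_n)=\sum_{-2\le j<J}\eta^j\Sigma_j+O(\eta^J).$$

The normalized martingale has $L^2$ norm $O(\eta^{-1})$, so the cross terms are $O(\eta^J)$. □

**7. Conclusions.** The bias and the variance of moment estimators can be expanded to every order when the observation times depend on their own past and on the path of the diffusion. One recursion yields all the coefficients. Serial dependence can change the leading variance of a volatility estimator, and skewed endogenous sampling can give a drift estimator a bias of order $\sqrt\varepsilon$.

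Our hypotheses do not contain those of AM. To reach every order, we assume infinite smoothness and all moments. This excludes the square-root process, whose stationary law has only finitely many negative moments. Section 5.1 shows that the moment condition on the intervals is necessary for the complete expansion, but we have not determined the weakest conditions for a given finite order. Jumps and degenerate diffusion matrices are also not covered.
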